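\documentclass[11pt,reqno,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks,bookmarksnumbered]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\biRic}{biRic}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\Div}{div}
\DeclareSymbolFont{averageintegrals}{U}{esint}{m}{n}
\DeclareMathSymbol{\fintop}{\mathop}{averageintegrals}{'037}
\newcommand{\fint}{\fintop\nolimits}

\title[Bi-Ricci curvature and volume via geodesics]
{A short proof of the sharp volume estimates under positive
bi-Ricci curvature}
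\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C21; Secondary 53C20}
\keywords{Bi-Ricci curvature, volume growth, second variation of length,
segment inequality, Busemann function}

\begin{document}

\begin{abstract}
Consider a complete open manifold $M^n$, $n\geq3$, with $\Ric\geq0$
everywhere and $\biRic\geq n-2$ near infinity. J.~Zhu recently
established the sharp estimates
$$
 \Vol B_R(p)\leq2\omega_{n-1}R
 \quad\text{and}\quad
 \lim_{R\to\infty}\frac{\Vol B_R(p)}{R}\leq e(M)\omega_{n-1},
$$
in which $\omega_{n-1}=\Vol(\mathbb S^{n-1})$ and $e(M)$ counts the ends.
We give a short proof that treats all dimensions at once and uses no
minimizing hypersurfaces. It applies the classical second variation
argument along geodesics to the directions orthogonal to an almost
parallel gradient field.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

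A problem of Gromov \cite{Gromov} predicts that nonnegative Ricci
curvature and uniformly positive scalar curvature force the balls of a
complete $n$-manifold to have volume $O(R^{n-2})$. The case $n=3$ is due
to Munteanu and Wang \cite{MunteanuWang}, with a second proof by Chodosh,
Li, and Stryker \cite{ChodoshLiStryker} and the optimal asymptotic
constant by Wei, Xu, and Zhang \cite{WeiXuZhang}. For arbitrary $n$, see
the recent preprints \cite{AntonelliGrowth,Ge,KongZhu}.

The three-dimensional statement has another extension, in which the
growth stays linear. It involves the bi-Ricci curvature of Shen and Ye
\cite{ShenYe}, which assigns to orthonormal vectors $v,w$ the number
$$
 \biRic(v,w)=\Ric(v,v)+\Ric(w,w)-\Rm(v,w,w,v).
$$
For $n\leq5$, Antonelli and Xu \cite{AntonelliXu} derived linear volume
growth from $\Ric\geq0$ and the bound $\biRic\geq n-2$ near infinity.
They asked whether this conclusion, and a sharp bound for the
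isoperimetric profile, persist for $n\geq6$. Zhou and Zhu \cite{ZhouZhu}
found the optimal volume bounds for $n\leq7$. When the bi-Ricci bound
holds everywhere, the results of Antonelli \cite{AntonelliGrowth} and
Koirala \cite{Koirala} give linear growth for all $n$, without the
optimal constant. The full statement is the following theorem of Zhu
\cite{Zhu}, and the purpose of this paper is to give it a simpler proof.
We denote by $e(M)$ the number of ends of $M$ and by $\omega_k$ the
volume of the unit sphere $\mathbb S^k$.

\begin{theorem}\label{thm:main}
Assume that a connected, complete, noncompact Riemannian manifold
$(M^n,g)$, $n\geq3$, has $\Ric\geq0$ everywhere and $\biRic\geq n-2$ on
the complement of a compact set $K$. Then
\begin{equation}\label{eq:global}
 \Vol B_R(p)\leq2\omega_{n-1}R
 \quad\text{for all }p\in M\text{ and }R>0.
\end{equation}
As $R\to\infty$, the ratio $\Vol B_R(p)/R$ converges to a number
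$\Theta^1(\infty)$ that does not depend on $p$, and
\begin{equation}\label{eq:asymptotic}
 \Theta^1(\infty)\leq e(M)\omega_{n-1}.
\end{equation}
None of these constants can be lowered.
\end{theorem}

The isoperimetric part of the question of Antonelli and Xu, also settled
in \cite{Zhu}, comes out of the same proof.

\begin{corollary}\label{cor:isoperimetry}
If the manifold in Theorem~\ref{thm:main} has one end, then its
isoperimetric profile obeys $I_M(v)\leq\omega_{n-1}$ for all $v>0$.
\end{corollary}

The proof in \cite{Zhu} quotes \cite{ZhouZhu} for $n\leq7$. For $n\geq8$
it constructs separating hypersurfaces of small prescribed mean
curvature. These may be singular, so their area is estimated by extending
the spectral Bishop inequality of \cite{AntonelliXu} to a class of
singular spaces, to which the hypersurfaces are then shown to belong.

We work with geodesics of $M$ instead. Smoothing a distance function
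produces a function $u$ whose gradient, far out along a ray, is on
average almost parallel, almost of unit length, and almost Ricci-null.
Along a segment with unit tangent $T$ nearly orthogonal to $\nabla u$, we
sum the index form over the directions orthogonal to $\nabla u$. The
curvature term that appears is
$$
 \Ric(T,T)-\Rm(\nabla u,T,T,\nabla u)\approx\biRic(T,\nabla u).
$$
Thus, up to an error that is small in $L^1$, the ambient distance
satisfies the Laplacian comparison of $\mathbb S^{n-1}$ in those
directions. The argument of Myers then confines the end to a tube around
the ray. An integration by parts shows that a thin slab between two level
sets of $u$ has volume at most $\omega_{n-1}+o(1)$ per unit thickness,
and the subharmonicity of the Busemann function carries this bound back
to all of $M$. No regularity theory for minimal boundaries, spectral
comparison theorem, or homological argument is needed. Apart from
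textbook comparison geometry and analysis, we use only the heat kernel
estimates recalled in Section~\ref{sec:function}.

Several of these ideas have earlier sources. Functions with $L^2$-small
Hessian and the segment inequality come from Cheeger and Colding
\cite{CheegerColding}, and the smoothing of distance functions by heat
flow is used in the same spirit by Colding and Naber \cite{ColdingNaber}.
Such functions were combined with positive scalar or intermediate
curvature in \cite{AntonelliGrowth,CucinottaMondino,WangXieZhuZhu}.
Diameter bounds related to Lemma~\ref{lem:tube} appear in
\cite{AntonelliGrowth,WangXieZhuZhu,ZhuZhu}. The plan of estimating an
area at infinity and transporting it inward is that of
\cite{WeiXuZhang,ZhouZhu,Zhu}, and the monotonicity of the volume of
Busemann slabs goes back to Sormani \cite{Sormani}. The two-ended case
and the extremal examples are handled as in \cite{Zhu}. Our contribution
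is the comparison inequality of Lemma~\ref{lem:comparison} and its use in
Proposition~\ref{prop:cutoff} to reach the sharp constant.

\subsection*{Arrangements of the paper}

Section~\ref{sec:function} produces the function $u$.
Section~\ref{sec:comparison} contains the comparison inequality and the
diameter and slab estimates. Theorem~\ref{thm:main} and
Corollary~\ref{cor:isoperimetry} are deduced in Section~\ref{sec:volume}.

\section{An exhaustion function with almost parallel gradient}
\label{sec:function}

In this section, $(M^n,g)$ is any connected, complete, noncompact
manifold with $\Ric\geq0$. We fix a unit-speed ray $\gamma$ starting at a
point $p$, and we abbreviate $d_x=d(x,\cdot)$.

Let $P_\tau$ be the heat semigroup and $H$ its kernel. We use three
standard consequences of $\Ric\geq0$. First, $P_\tau1=1$. Second,
$P_\tau$ maps bounded $1$-Lipschitz functions to $1$-Lipschitz functions;
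see \cite{RenesseSturm}. Third, by Li and Yau \cite{LiYau}, there is
$C=C(n)$ such that
\begin{equation}\label{eq:li-yau}
 \frac{e^{-d(x,y)^2/(3\tau)}}{C\Vol B_{\sqrt\tau}(x)}
 \leq H(x,y,\tau)\leq
 \frac{Ce^{-d(x,y)^2/(5\tau)}}{\Vol B_{\sqrt\tau}(x)}.
\end{equation}

\begin{proposition}\label{prop:function}
There is $u\in C^\infty(M)$ such that $|\nabla u|\leq1$, the difference
$u-d_p$ is bounded, $u(\gamma(t))-t\to0$ as $t\to\infty$, and the
function
$$
 E=(1-|\nabla u|^2)+|\nabla^2u|^2+\Ric(\nabla u,\nabla u)
$$
satisfies
$$
 \lim_{t\to\infty}\fint_{B_{10}(\gamma(t))}E\,dV=0.
$$
\end{proposition}

\begin{proof}
The upper bound in \eqref{eq:li-yau} and the Bishop--Gromov inequality
give $\int_MH(x,y,\tau)d(x,y)\,dy\leq C\sqrt\tau$, so
$|P_\tau d_p-d_p|\leq C\sqrt\tau$. As the increasing limit of
$P_\tau\min\{d_p,k\}$, the function $P_\tau d_p$ solves the heat equation
and is $1$-Lipschitz. Put
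$$
 f=P_1d_p\quad\text{and}\quad
 u=\int_0^\infty e^{-\tau}P_{1+\tau}d_p\,d\tau.
$$
Then $u$ is $1$-Lipschitz, $u-d_p$ is bounded, and $\Delta u=u-f$ in the
sense of distributions. Since $f$ is smooth, so is $u$.

Let $w=1-|\nabla u|^2$, so that $0\leq w\leq E$. The Bochner formula and
$2\langle\nabla u,\nabla f\rangle\leq|\nabla u|^2+1$ give
$$
 -\Delta w=2(E-w)+2\langle\nabla u,\nabla u-\nabla f\rangle
 \geq2E-3w\geq E-2w.
$$
By the maximum principle, on each smooth bounded domain $w$ dominates the
solution of $(2-\Delta)v=E$ with zero boundary values. Exhausting $M$ by
such domains, we obtain
$$
 w(x)\geq\int_0^\infty\!\!\int_Me^{-2\tau}H(x,y,\tau)E(y)\,dy\,d\tau.
$$
Take $x=\gamma(s)$ with $t\leq s\leq t+1$, and keep only $1\leq\tau\leq2$
and $y\in B_{10}(\gamma(t))$. Since
$B_{\sqrt\tau}(x)\subset B_{10}(\gamma(t))$, the lower bound in
\eqref{eq:li-yau} yields
\begin{equation}\label{eq:mean-value}
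 \fint_{B_{10}(\gamma(t))}E\,dV\leq C\int_t^{t+1}w(\gamma(s))\,ds.
\end{equation}
The function $\ell(t)=t-u(\gamma(t))$ is bounded, and
$\ell'\geq1-|\nabla u|\geq w/2$ along $\gamma$. Hence $\ell$ has a finite
limit and $w\circ\gamma$ is integrable, so the right side of
\eqref{eq:mean-value} tends to zero. Finally, we add the constant
$\lim\ell$ to $u$, which does not change $E$.
\end{proof}

We keep this function $u$ from now on. For $y\notin\Cut(x)$, let
$\sigma_{xy}:[0,1]\to M$ be the minimizing geodesic from $x$ to $y$, and
define
$$
 \mathcal E(x,y)=E(x)+E(y)+\int_0^1E(\sigma_{xy}(s))\,ds.
$$
The next lemma is an instance of the segment inequality
\cite{CheegerColding}, whose proof we recall.

\begin{lemma}\label{lem:segment}
The average of $\mathcal E$ over $B_5(\gamma(t))\times B_5(\gamma(t))$
tends to zero as $t\to\infty$.
\end{lemma}

\begin{proof}
Write $B_R=B_R(\gamma(t))$. Segments with endpoints in $B_5$ stay in
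$B_{10}$. For fixed $x$ and $s\in[1/2,1]$, the map
$y\mapsto\sigma_{xy}(s)$ is injective, and by Bishop's comparison its
Jacobian is at least $s^n\geq2^{-n}$. For $s\in[0,1/2]$ the same holds
with $x$ and $y$ exchanged. Therefore
$$
 \fint_{B_5\times B_5}\mathcal E
 \leq\frac{2+2^n}{\Vol B_5}\int_{B_{10}}E\,dV
 \leq2^n(2+2^n)\fint_{B_{10}}E\,dV\to0.\qedhere
$$
\end{proof}

\section{A comparison theorem for thin slabs}
\label{sec:comparison}

In this section, we keep the notation above and assume in addition that
$n\geq3$, that $M$ has one end, and that
\begin{equation}\label{eq:strict}
 \biRic\geq(n-2)\kappa^2\quad\text{on }M\setminus K
\end{equation}
for a compact set $K$ and a constant $\kappa>1$. This will be arranged
later by scaling. We write $m=n-1$. Constants $C$ depend only on $n$,
$\kappa$, and the radius $D$ introduced below, while $C_k$ may also
depend on $k$. Norms of tensors are Hilbert--Schmidt norms.

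\begin{proposition}\label{prop:cutoff}
There are compactly supported Lipschitz functions $\zeta_j:M\to[0,1]$
such that $\zeta_j\to1$ pointwise and
$$
 \limsup_{j\to\infty}\int_M|\nabla\zeta_j|\,dV\leq\omega_m.
$$
\end{proposition}

For $0<\eta<1$, consider the positive definite tensor
$$
 A=g-(1-\eta)\,du\otimes du,
$$
a substitute for the projection orthogonal to $\nabla u$. Given distinct
points $x,y$ with $y\notin\Cut(x)$, we set
\begin{equation}\label{eq:error}
 r=d(x,y),\qquad z=u(y)-u(x),\qquad
 \varepsilon=\eta+\frac{z^2}{r^2}+\frac{\mathcal E(x,y)}{\eta}.
\end{equation}
The bi-Ricci curvature enters the proof of Proposition~\ref{prop:cutoff}
only through the following lemma.

\begin{lemma}\label{lem:comparison}
Suppose that $r<\pi$ and that the unit-speed segment $\sigma:[0,r]\to M$
from $x$ to $y$ avoids $K$. Then $c=\langle\nabla u,\sigma'\rangle$
satisfies
\begin{equation}\label{eq:angle}
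 |c-z/r|\leq r\sqrt{\mathcal E(x,y)}
 \quad\text{and}\quad c^2\leq C\varepsilon
 \quad\text{on }[0,r].
\end{equation}
If $\phi$ is smooth on $[0,r]$ with $\phi(0)=0$ and
$|\phi|,|\phi'|\leq1$, then
\begin{equation}\label{eq:comparison}
 \phi(r)^2\langle A,\nabla^2d_x\rangle(y)
 \leq(n-2)\int_0^r(\phi'^2-\kappa^2\phi^2)\,ds+Cr\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
The function $c=(u\circ\sigma)'$ has mean value $z/r$, and
$|c'|\leq\sqrt E$. So \eqref{eq:angle} follows from the Cauchy--Schwarz
inequality.

Write $T=\sigma'$, $Z=\nabla u-cT$, $\lambda=1-\eta$, and
$\beta=1-\lambda|Z|^2$. The covariant derivative $Z'$ is the normal part
of $\nabla_T\nabla u$, and $|Z|^2+c^2=|\nabla u|^2\leq1$. Thus
\begin{equation}\label{eq:beta}
 |Z'|\leq\sqrt E\quad\text{and}\quad c^2\leq\beta\leq\eta+E+c^2.
\end{equation}
The restriction of $A$ to $T^\perp$ is $I-\lambda Z\otimes Z\geq\eta I$.
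Let $S$ be its positive square root, and let $e_1,\ldots,e_{n-1}$ be a
parallel orthonormal frame of $T^\perp$. We apply the index lemma to the
fields $\phi Se_i$ and sum over $i$. Since $\nabla^2d_x(T,\cdot)=0$, the
result is
\begin{equation}\label{eq:index}
 \phi(r)^2\langle A,\nabla^2d_x\rangle(y)
 \leq\int_0^r\bigl(|(\phi S)'|^2-\phi^2\rho\bigr)\,ds,
\end{equation}
where $\rho=\Ric(T,T)-\lambda\Rm(Z,T,T,Z)$.

We first estimate the derivative term. Pairing the identity
$$
 SS'+S'S=-\lambda(Z'\otimes Z+Z\otimes Z')
$$
with $S'$ gives $2\sqrt\eta\,|S'|^2\leq2|Z'||S'|$, hence
$|S'|^2\leq E/\eta$. Moreover, $|S|^2=n-2+\beta$ and
$|\beta'|\leq2\sqrt E\leq\eta+E/\eta$. Consequently,
\begin{equation}\label{eq:derivative-term}
\begin{aligned}
 |(\phi S)'|^2&=(n-2+\beta)\phi'^2+\phi\phi'\beta'+\phi^2|S'|^2\\
 &\leq(n-2)\phi'^2+\beta+\eta+2E/\eta.
\end{aligned}
\end{equation}

Next we estimate $\rho$. Applied to $T$ and $Z/|Z|$, the hypothesis
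\eqref{eq:strict} reads
$$
 |Z|^2\Ric(T,T)+\Ric(Z,Z)-\Rm(Z,T,T,Z)\geq(n-2)\kappa^2|Z|^2,
$$
and this also holds where $Z=0$. Because $\Ric\geq0$ and
$\eta+\lambda=1$, we have
$$
 \Ric(Z,Z)\leq\frac1\eta\Ric(\nabla u,\nabla u)
 +\frac{c^2}{\lambda}\Ric(T,T).
$$
These two inequalities and $\beta\geq c^2$ give
\begin{equation}\label{eq:curvature-term}
\begin{aligned}
 \rho&\geq(n-2)\kappa^2(1-\beta)+\beta\Ric(T,T)-\lambda\Ric(Z,Z)\\
 &\geq(n-2)\kappa^2(1-\beta)-E/\eta.
\end{aligned}
\end{equation}
Insert \eqref{eq:derivative-term} and \eqref{eq:curvature-term} into
\eqref{eq:index}. The error is at most
$C\int_0^r(\beta+\eta+E/\eta)\,ds$, which is bounded by $Cr\varepsilon$
in view of \eqref{eq:angle} and \eqref{eq:beta}.
\end{proof}

Since $u-d_p$ is bounded, the function
$$
 F(y)=d\bigl(y,\gamma(u(y))\bigr)
$$
is defined and continuous outside a compact set. Choosing $\phi(r)=0$ in
\eqref{eq:comparison} leads to a Myers-type bound for it.

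\begin{lemma}\label{lem:tube}
We have $\limsup_{y\to\infty}F(y)\leq\pi/\kappa$. In particular, $M$ lies
within a bounded distance of $\gamma$.
\end{lemma}

\begin{proof}
Fix $D\in(\pi/\kappa,\pi)$. We claim that $F\neq D$ outside some compact
set $K'$. Otherwise there are $y_j\to\infty$ with
$d(y_j,\gamma(t_j))=D$, where $t_j=u(y_j)\to\infty$. Fix a small
$\eta>0$. By the Bishop--Gromov inequality, each of the balls
$B_\eta(\gamma(t_j))$ and $B_\eta(y_j)$ occupies at least the fraction
$(\eta/10)^n$ of $B_5(\gamma(t_j))$. For large $j$,
Lemma~\ref{lem:segment} therefore provides $x\in B_\eta(\gamma(t_j))$ and
$y\in B_\eta(y_j)\setminus\Cut(x)$ with $\mathcal E(x,y)\leq\eta^2$.
Again for large $j$, the segment between them avoids $K$, and we have
$|r-D|\leq2\eta$ and $|z|\leq3\eta$. Hence $\varepsilon\leq C\eta$. With
$\phi(s)=(r/\pi)\sin(\pi s/r)$, inequality \eqref{eq:comparison} gives
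$$
 0\leq1-\kappa^2r^2/\pi^2+C\eta.
$$
As $\kappa D>\pi$, this is false for small $\eta$, and the claim follows.

Since $M$ has one end, $M\setminus K'$ has a single unbounded component
$U$, and $M\setminus U$ is compact. The set $U$ contains a tail of
$\gamma$, along which $F(\gamma(t))=|u(\gamma(t))-t|\to0$. By
connectedness, $F<D$ on $U$. Now let $D\downarrow\pi/\kappa$.
\end{proof}

Choosing $\phi=\sin$ instead leads to the sharp volume bound.

\begin{proof}[Proof of Proposition~\ref{prop:cutoff}]
Fix $D\in(\pi/\kappa,\pi)$. For each small $\delta>0$,
Lemma~\ref{lem:segment} and the Bishop--Gromov inequality provide
$t\geq1/\delta$ and $x\in B_\delta(\gamma(t))$ such that
$\mathcal E=\mathcal E(x,\cdot)$ has average at most $\delta^6$ on
$B_5(\gamma(t))$. Put $B=B_D(x)$. Since $\Vol B_5(\gamma(t))\leq C$, we
have
\begin{equation}\label{eq:good-point}
 E(x)\leq\delta^6\quad\text{and}\quad
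 \int_BE\,dV\leq\int_B\mathcal E\,dV\leq C\delta^6.
\end{equation}
Take $\eta=\delta^3$, and regard the quantities $r,z,\varepsilon$ in
\eqref{eq:error} as functions of $y$. On the compact slab
$\{|z|\leq\delta\}$, Lemma~\ref{lem:tube} gives
$$
 r\leq F+|u-t|+\delta\leq\pi/\kappa+o(1)\quad\text{as }\delta\to0.
$$
So for small $\delta$ the ball $B$ contains the slab and is disjoint
from $K$.

The function $\chi(s)=\delta^{-2}(\delta-|s|)_+$ has integral one, is at
most $\delta^{-1}$, and is $\delta^{-2}$-Lipschitz. For integers
$k\geq0$, set
$$
 \zeta=\int_z^\infty\chi(s)\,ds,\qquad h=1+\cos r,\qquad
 \mu_k=\int_Bh^k\chi(z)\,dV.
$$
Then $\zeta:M\to[0,1]$ is Lipschitz with compact support, $\zeta\to1$
pointwise as $\delta\to0$, and $\int_M|\nabla\zeta|\,dV\leq\mu_0$. It
suffices to show that $\limsup_{\delta\to0}\mu_0\leq\omega_m$. We do so
by comparing $\mu_k$ with the corresponding integral over $\mathbb S^m$.

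\medskip
\noindent\textbf{Step 1.} We prove that
\begin{equation}\label{eq:recursion}
 (m+2k)\mu_k\leq(m+k)\mu_{k+1}+C_k\delta.
\end{equation}
Apply \eqref{eq:comparison} with $\phi=\sin$. As $\kappa>1$ and
$r\leq C\sin r$ on $B$, we get
$$
 \sin r\,\langle A,\nabla^2r\rangle\leq(m-1)\cos r+C\varepsilon.
$$
By \eqref{eq:angle}, $|A(\nabla r,\nabla r)-1|\leq C\varepsilon$. Hence,
at points of $B$ outside the closed null set $\{x\}\cup\Cut(x)$,
\begin{equation}\label{eq:pointwise}
 \langle A,\nabla^2h\rangle\geq m(1-h)-C\varepsilon
 \quad\text{and}\quad
 A(\nabla h,\nabla h)\geq h(2-h)-C\varepsilon.
\end{equation}
The function $r^2$ is locally semiconcave \cite[Section~3]{CMS}, and on
$B$ the function $h$ is a smooth decreasing function of $r^2$. So $h$ is
locally semiconvex in $B$, and its distributional Hessian is a measure
with nonnegative singular part \cite[Section~6.3]{EvansGariepy}. The
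tensor $A$ is smooth and positive, and
$|\Div A|\leq C\sqrt E\leq C\varepsilon$. It follows that
$$
 \Div(A\nabla h)\geq m(1-h)-C\varepsilon
$$
in the sense of distributions on $B$. We test this with the nonnegative
Lipschitz function $h^k\chi(z)$, which has compact support in $B$. Using
the second inequality in \eqref{eq:pointwise} and
$|A\nabla u|\leq\eta+E$, we obtain
$$
 m(\mu_k-\mu_{k+1})+k(2\mu_k-\mu_{k+1})
 \leq C_k\int_B\bigl(\chi(z)\varepsilon+\delta^{-2}(\eta+E)\bigr)\,dV.
$$
Here $\chi(z)\varepsilon\leq\delta^2+\delta r^{-2}+\delta^{-4}\mathcal E$.
Since $n\geq3$, Bishop's comparison gives $\int_Br^{-2}\,dV\leq C$. By
\eqref{eq:good-point}, the right side is at most $C_k\delta$, which is
\eqref{eq:recursion}.

\medskip
\noindent\textbf{Step 2.} We prove that
\begin{equation}\label{eq:euclidean}
 \limsup_{\delta\to0}\mu_k
 \leq\omega_{m-1}\int_0^\pi(1+\cos s)^ks^{m-1}\,ds.
\end{equation}
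Write $y\in B\setminus\Cut(x)$ as $\exp_xv$ with $|v|=r$. Evaluating
\eqref{eq:angle} at the initial point of the segment gives
$|z-\langle\nabla u(x),v\rangle|\leq\pi^2\sqrt{\mathcal E}$. Replacing
$z$ by $\langle\nabla u(x),v\rangle$ therefore changes $\mu_k$ by at most
$C_k\delta^{-2}\int_B\sqrt{\mathcal E}\,dV\leq C_k\delta$. The Jacobian
of $\exp_x$ is at most one before the cut locus, so
$$
 \mu_k\leq\int_{\{v\in T_xM:\,|v|<\pi\}}
 (1+\cos|v|)^k\,\chi\bigl(\langle\nabla u(x),v\rangle\bigr)\,dv
 +C_k\delta.
$$
If $v^\perp$ is the component of $v$ orthogonal to $\nabla u(x)$, then
$\cos|v|\leq\cos|v^\perp|$. On each line parallel to $\nabla u(x)$, the
factor $\chi$ has integral $|\nabla u(x)|^{-1}$, and this tends to one by
\eqref{eq:good-point}. Fubini's theorem now gives \eqref{eq:euclidean}.

\medskip
\noindent\textbf{Step 3.} Let
$$
 a_k=\omega_{m-1}\int_0^\pi(1+\cos s)^k\sin^{m-1}s\,ds,
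$$
so that $a_0=\omega_m$. Integrating the derivative of
$(1+\cos s)^k\sin^ms$ over $[0,\pi]$ shows that
$(m+2k)a_k=(m+k)a_{k+1}$. By \eqref{eq:recursion}, the sequence
$\limsup_{\delta\to0}\mu_k/a_k$ is thus nondecreasing in $k$. Together
with \eqref{eq:euclidean}, this yields
$$
 \limsup_{\delta\to0}\frac{\mu_0}{\omega_m}
 \leq\frac{\int_0^\pi(1+\cos s)^ks^{m-1}\,ds}
          {\int_0^\pi(1+\cos s)^k\sin^{m-1}s\,ds}
 \quad\text{for every }k.
$$
As $k\to\infty$, both integrals concentrate at $s=0$, where
$s/\sin s\to1$. Their quotient tends to one, and the proposition follows.
\end{proof}

\section{Proof of the main theorem}
\label{sec:volume}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=n-1$ and let $p\in M$ be arbitrary. We distinguish two cases.

\medskip
\noindent\textbf{Case 1.} $M$ has at least two ends.

Then $M$ contains a line, so $M=N\times\mathbb R$ by the splitting
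theorem \cite{CheegerGromoll}. On a slice $N\times\{t\}$ that misses $K$,
every unit vector $v$ tangent to $N$ satisfies
$\Ric_N(v,v)=\biRic(\partial_t,v)\geq m-1$. The theorems of Myers and
Bishop give $\operatorname{diam}N\leq\pi$ and $\Vol N\leq\omega_m$.
Hence $e(M)=2$, and the inequalities
$$
 2(R-\pi)\Vol N\leq\Vol B_R(p)\leq2R\Vol N
$$
prove \eqref{eq:global} and \eqref{eq:asymptotic}, with
$\Theta^1(\infty)=2\Vol N$.

\medskip
\noindent\textbf{Case 2.} $M$ has one end.

Take a ray $\gamma$ from $p$. Its Busemann function
$b=\lim_{t\to\infty}(t-d_{\gamma(t)})$ is $1$-Lipschitz, vanishes at $p$,
has $|\nabla b|=1$ almost everywhere, and is subharmonic
\cite{CheegerGromoll}. That is,
\begin{equation}\label{eq:subharmonic}
 \int_M\langle\nabla\psi,\nabla b\rangle\,dV\leq0
\end{equation}
for every compactly supported Lipschitz function $\psi\geq0$.

For $\kappa>1$, the metric $\kappa^{-2}g$ satisfies \eqref{eq:strict}.
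Measured in $g$, the functions given by Proposition~\ref{prop:cutoff}
satisfy $\limsup_j\int_M|\nabla\zeta_j|\,dV\leq\kappa^m\omega_m$. Given
real numbers $s<t$, take $\psi=\zeta_j\min\{(b-s)_+,t-s\}$ in
\eqref{eq:subharmonic}. This gives
$$
 \int_{\{s<b<t\}}\zeta_j\,dV\leq(t-s)\int_M|\nabla\zeta_j|\,dV.
$$
Letting $j\to\infty$ by Fatou's lemma, and then $\kappa\downarrow1$, we
arrive at
\begin{equation}\label{eq:slab}
 \Vol\{s<b<t\}\leq\omega_m(t-s).
\end{equation}
Since $B_R(p)\subset\{-R<b<R\}$, the bound \eqref{eq:global} follows.

By Lemma~\ref{lem:tube}, applied to any one of the rescaled metrics,
there is $L>0$ such that each $y\in M$ has distance less than $L/2$ from
some $\gamma(t)$. Then $d_p(y)<t+L/2$ and $b(y)>t-L/2$, so
$d_p-L<b\leq d_p$ on $M$. In particular, $b$ is proper, and
$W(t)=\Vol\{b<t\}$ satisfies
\begin{equation}\label{eq:sandwich}
 W(R-L)\leq\Vol B_R(p)\leq W(R).
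\end{equation}
The function $W$ vanishes for $t\leq-L$ and is $\omega_m$-Lipschitz by
\eqref{eq:slab}. It is also convex: for
$0\leq\varphi\in C_c^\infty(\mathbb R)$, Fubini's theorem and
\eqref{eq:subharmonic} give
$$
 \int_{\mathbb R}\varphi''W\,dt=-\int_M\varphi'(b)\,dV
 =-\int_M\langle\nabla(\varphi\circ b),\nabla b\rangle\,dV\geq0.
$$
So $W(t)/t$ converges as $t\to\infty$ to a limit not exceeding
$\omega_m$. By \eqref{eq:sandwich}, $\Vol B_R(p)/R$ has the same limit,
which proves \eqref{eq:asymptotic}. The limit is the same for all
centers because $B_R(q)\subset B_{R+d(p,q)}(p)$ for any $p,q\in M$.

\medskip
It remains to see that the constants are optimal. The cylinder
$\mathbb S^m\times\mathbb R$ satisfies the hypotheses and has
$\Theta^1(\infty)=2\omega_m$. This settles \eqref{eq:global} and the
two-ended case of \eqref{eq:asymptotic}. Dividing the cylinder by
$(x,t)\sim(-x,-t)$ gives a manifold whose only end is a half-cylinder
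over $\mathbb S^m$, and there $\Theta^1(\infty)=\omega_m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:isoperimetry}]
The convex function $W$ above vanishes near $-\infty$ and is positive
somewhere, so it takes every value $v>0$. Let $W(t)=v$. As
$\tau\downarrow0$, the functions $\min\{1,(t-b)_+/\tau\}$ converge in
$L^1$ to the characteristic function of the bounded set $\{b<t\}$. By
\eqref{eq:slab}, their total variations are at most $\omega_m$. This set
therefore has volume $v$ and perimeter at most $\omega_m$.
\end{proof}

\end{document}
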